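# Bayesian cluster analysis: The number of clusters in the variation of information estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The posterior of a Bayesian nonparametric mixture is often summarized by the partition that minimizes the expected variation of information (VI). Wade and Ghahramani, who proposed this estimate, asked whether it is consistent for the number of clusters. We answer this question for Dirichlet process mixtures of Gaussians, including the location-scale model used in their paper. The number of estimated clusters stays bounded, and its limit is determined by a deterministic optimization problem that does not involve the prior. For well-separated components with a common covariance, the estimate is consistent when there are at most three components, or when the means lie on a line or a rectangular grid. In general it is inconsistent: four spherical Gaussians in the plane can produce a spurious cluster however far apart they are. Finally, a weighted VI avoids overestimation for all $K$-component Gaussian mixtures if and only if splitting is penalized at least $K-1$ times as heavily as merging.

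## 1 Introduction

A Bayesian mixture model yields a posterior over partitions, while applications usually require a single partition. Wade and Ghahramani (2018) proposed to report the one that minimizes the posterior expected variation of information of Meilă (2007). Their theoretical results compare VI with the loss of Binder (1978) on particular partitions, and indicate that Binder's loss is more inclined to split. Their simulations with four Gaussian components agree. As the sample size grows from 200 to 1600, the Binder estimate grows from 9 to 41 clusters, while the VI estimate keeps four. They left open whether the VI estimate is consistent for the number of components.

The question is of interest because the posterior of the number of clusters is inconsistent for a Dirichlet process with fixed mass parameter (Miller and Harrison, 2013, 2014). A hyperprior on the mass parameter restores consistency in certain models (Ascolani et al., 2023). The closest earlier work is Ascolani (2026). For location kernels on a compact parameter space and a fixed mass parameter, he shows that a posterior draw places at most a fraction $N^{-1/2+o(1)}$ of the $N$ observations outside $K$ main clusters, where $K$ is the true number of components. This describes posterior draws. It does not determine the number of clusters in a point estimate, which a single observation can change.

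Less is known about point estimates. Rajkowski (2019) studies the posterior mode through a population criterion. For VI, the evidence we know of is empirical. It includes the observation of Friel and Rastelli (2018) that VI performs well but is biased towards too many groups.

We address two questions: 1) What is the limit of the number of clusters in the VI estimate? 2) When does it equal $K$?

For the first, we show that the limit is the number of cells in an optimal partition of the sample space. The criterion is the deterministic information bottleneck of Strouse and Schwab (2017). The proof requires control of the allocation of every observation, including the most extreme one. We obtain this control with unknown covariances and an unbounded parameter space.

For the second, the answer depends on the geometry of the components as well as their separation. We prove consistency for several classes of configurations. We then give a counterexample with four components, the smallest possible number for well-separated components with a common covariance.

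Section 2 reviews the model and the loss. Section 3 gives a criterion for merging clusters, and Section 4 states the limit theorem. Section 5 contains the examples of consistency and inconsistency, and Section 6 discusses what remains open. Proofs are in the Supplementary Material.

## 2 Review

### 2.1 Bayesian nonparametric clustering

Let $f_\theta$ be the Gaussian density on $\mathbb R^d$ with parameter $\theta=(\mu,\Sigma)\in\Theta=\mathbb R^d\times\mathcal S$. The set $\mathcal S$ consists of all positive definite matrices, of all diagonal ones, or of a single one. The model is

$$y_n\mid P\overset{iid}{\sim}f_P=\int f_\theta\,dP(\theta),\qquad P\mid\alpha\sim \mathrm{DP}(\alpha P_0).$$

Observations drawn from the same atom of $P$ form a cluster of the random partition $\mathbf c$. We assume that $P_0$ has a bounded, continuous, positive density on $\Theta$, and that one of the following holds.

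- **(A)** $\alpha\sim\mathrm{Gam}(a_0,b_0)$, and $\int|\theta|^c\,dP_0<\infty$ for some $c>0$.
- **(B)** $\alpha$ is fixed, $\mathcal S$ is a single matrix, and $\int e^{c|\theta|^2}dP_0<\infty$ for some $c>0$.

Case (A) contains the normal inverse gamma model of Wade and Ghahramani (2018). Case (B) contains the model of Miller and Harrison (2013).

The data $\mathcal D=(y_1,\dots,y_N)$ are in fact i.i.d. from a distribution $F$ with density

$$f=\sum_{k=1}^K\pi_kf_k,\qquad f_k=f_{\theta_k^0},$$

where the $\pi_k$ are positive and the $\theta^0_k\in\Theta$ are distinct. We write $(Y,Z)$ for an observation and its component label, and $p_k(y)=\pi_kf_k(y)/f(y)$ for the true allocation probabilities.

### 2.2 Point estimation for clustering

Let $\mathrm H$ and $\mathrm I$ denote entropy and mutual information, with natural logarithms. Partitions of the sample are viewed as functions of a uniformly chosen index. Following Dahl et al. (2022), for $\lambda>0$ we consider

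$$\mathrm{VI}_\lambda(\mathbf c,\hat{\mathbf c})=\mathrm H(\mathbf c\mid\hat{\mathbf c})+\lambda \mathrm H(\hat{\mathbf c}\mid\mathbf c)=\mathrm H(\mathbf c)+\lambda\mathrm H(\hat{\mathbf c})-(1+\lambda)\mathrm I(\mathbf c,\hat{\mathbf c}).$$

The weight $\lambda$ is the cost of splitting relative to merging, and $\lambda=1$ gives VI. A $\mathrm{VI}_\lambda$ *estimate* $\mathbf c^*$ is any exact minimizer of $\mathbb E[\mathrm{VI}_\lambda(\mathbf c,\hat{\mathbf c})\mid\mathcal D]$ over all partitions. Its number of clusters is $k(\mathbf c^*)$. The estimate is *consistent* if $k(\mathbf c^*)=K$ with probability tending to one.

## 3 Merging under the variation of information

We first introduce the population version of the estimate. Let $T=(A_t)$ be a finite measurable partition of $\mathbb R^d$ into cells of positive probability, identified with the label of the cell containing $Y$. Put

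$$v_{tk}=\mathbb P(Y\in A_t,Z=k),\qquad w_t=\sum_kv_{tk},\qquad q_t=v_t/w_t.$$

**Definition 3.1 (Optimal partition).** The partition $T$ is *optimal* if it minimizes $\lambda \mathrm H(T)-(1+\lambda)\mathrm I(Z,T)$, or equivalently $\mathrm{VI}_\lambda(Z,T)$, among all finite partitions. We write $\mathcal K_\lambda$ for the set of numbers of cells of optimal partitions.

The *overlap* of two probability vectors is $\mathrm{ov}(q,q')=\sum_k\min(q_k,q_k')$. The overlap of two sets of observations under $\mathbf c$ is the overlap of their distributions over the clusters of $\mathbf c$.

**Property 3.2.** *For any sample size and any posterior, two distinct clusters of a $\mathrm{VI}_\lambda$ estimate have posterior expected overlap at most $1/(1+\lambda)$. Two distinct cells of an optimal partition satisfy $\mathrm{ov}(q_s,q_t)<1/(1+\lambda)$.*

Thus VI never separates two groups that have more than half of their composition in common, whatever their sizes. This limits the number of cells.

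**Property 3.3.** *An optimal partition exists. Every optimal partition has at most $(2+1/\lambda)^{K-1}$ cells, and at most $K$ cells if $\lambda\ge K-1$.*

## 4 Point estimation in large samples

**Theorem 4.1.** *Assume (A) or (B), and fix $\lambda>0$. There is $c>0$ such that, with probability tending to one, every $\mathrm{VI}_\lambda$ estimate satisfies*

$$k(\mathbf c^*)\in\mathcal K_\lambda,$$

*and each of its clusters contains at least $cN$ observations.*

Hence the estimate is consistent if $\mathcal K_\lambda=\{K\}$. If $K\notin\mathcal K_\lambda$, it is wrong with probability tending to one. Neither condition involves the prior.

By Property 3.3, the VI estimate eventually has at most $3^{K-1}$ clusters, and at most $K$ when $K\le2$. In particular, it is consistent in the one-component example of Miller and Harrison (2013), where the posterior probability of one cluster tends to zero.

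Theorem 4.1 rests on a uniform statement about allocations. Number the $K$ heaviest atoms of $P$ so as to best match $\theta_1^0,\dots,\theta^0_K$. Let $z_n=k$ if $y_n$ is drawn from the $k$th of them, and $z_n=0$ if it is drawn from any other atom. Put $r_{nk}=\mathbb P(z_n=k\mid P,\mathcal D)$ and $p_0=0$.

**Theorem 4.2.** *Under (A) or (B),*

$$\rho_N=\mathbb E\Big[\max_{n\le N}\sum_{k=0}^K|r_{nk}-p_k(y_n)|\ \Big|\ \mathcal D\Big]\to0\quad\text{in probability.}$$

For a known covariance, a fixed $\alpha$ and a compact parameter space, the analogous statement can be deduced from Ascolani (2026). His inverse bound is specific to location mixtures. Infinite location-scale Gaussian mixtures are not identifiable, so case (A) requires a different argument.

Theorem 4.2 also explains the behavior of Binder's loss.

**Corollary 4.3.** *Under (A) or (B), every Bayes estimate under Binder's loss with equal penalties has at least $N\,F\{y:\max_kp_k(y)<1/2\}-o_P(N)$ singleton clusters.*

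In the first simulated example of Wade and Ghahramani (2018), this set contains a neighborhood of the origin. The number of clusters therefore grows linearly in $N$ under Binder's loss and stays bounded under VI.

## 5 Examples

### 5.1 Components with a common covariance

In this subsection $\lambda=1$ and $f_k=\mathrm N(\Delta\mu_k,\mathrm{Id})$. The weights and the distinct points $\mu_k$ are fixed, and $\Delta>0$ controls the separation. Any common covariance reduces to this case by a linear map. Some separation is necessary for consistency.

**Property 5.1.** *If $\Delta$ is small enough, then $\mathcal K_1=\{1\}$.*

Let $V_i=\{z:|z-\mu_i|\le|z-\mu_k|\text{ for all }k\}$ be the Voronoi cell of $\mu_i$.

**Theorem 5.2.** *Suppose that $K\le3$, or that $V_i\cap V_j$ contains $(\mu_i+\mu_j)/2$ whenever it is nonempty. Then $\mathcal K_1=\{K\}$ for all large $\Delta$, and the VI estimate is consistent.*

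The midpoint condition holds for collinear means, and so always in dimension one. It also holds for rectangular grids, including the square configuration of Wade and Ghahramani (2018). However, the square lies on the boundary of a family of counterexamples.

**Theorem 5.3.** *Let $\mu_1,\dots,\mu_K\in\mathbb R^2$, $K\ge4$, be the vertices of a polygon inscribed in a circle whose center is interior to the polygon. Suppose that*

- *the longest side is less than $\sqrt2$ times the shortest side, and*
- *every vertex is an endpoint of a diagonal that is not a diameter.*

*Then $\min\mathcal K_1>K$ for any weights and all large $\Delta$. Thus $k(\mathbf c^*)>K$ with probability tending to one.*

For $K=4$, take the points $(\pm4,3)$ and $(\pm3,-4)$. The squared sides are $64,50,36,50$, and the squared diagonals are $98$, while the squared diameter is $100$. Inscribed quadrilaterals arbitrarily close to a square also qualify, as does every regular polygon with $K\ge5$.

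The reason is that observations near the center are so ambiguous that it is cheaper to set them apart than to attach them to any component. For a fixed $\Delta$, the conclusion survives small changes of the weights, means and covariances. Indeed, the minimum over partitions with at most $K$ cells and the value of a fixed partition are both continuous in these parameters.

### 5.2 The cost of splitting

Let $\beta=1-\mathbb E\max_kp_k(Y)$ be the Bayes classification error. The threshold in Property 3.3 turns out to be exact.

**Theorem 5.4.** *Let $K\ge2$.*

- *If $\lambda\ge K-1$, then $\max\mathcal K_\lambda\le K$ for every $K$-component Gaussian mixture. Moreover, $\mathcal K_\lambda=\{K\}$ whenever $\beta$ is below a positive constant depending only on $\pi$ and $\lambda$.*
- *If $\lambda<K-1$, there are mixtures on $\mathbb R^K$ with equal weights, diagonal covariances and arbitrarily small $\beta$ for which $\min\mathcal K_\lambda>K$.*

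With unequal covariances, three components therefore suffice for the ordinary VI estimate to overestimate. If an upper bound $\bar K\ge2$ on $K$ is known, the choice $\lambda=\bar K-1$ is consistent for every configuration with sufficiently small Bayes error.

## 6 Discussion

In the models considered here, the VI estimate asymptotically discards the small clusters created by the Dirichlet process. What it estimates is an optimal partition of the sample space, which can have fewer or more cells than there are components. The spurious cells in Theorem 5.3 have probability exponentially small in $\Delta^2$, so under strong separation they appear only in very large samples.

Several cases remain open. We do not cover a fixed $\alpha$ together with unknown covariances, because Step 6 of the proof of Theorem 4.2 uses the hyperprior. Theorem 5.2 gives no numerical threshold for $\Delta$, so it does not certify the particular separation simulated by Wade and Ghahramani (2018). Theorems 5.2 and 5.3 do not classify all configurations with $K\ge4$. Finally, our results concern the exact minimizer, and not the lower-bound approximation or the greedy search often used to compute it.

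# Supplementary Material

Throughout, $c$ and $C$ are positive constants that may change from line to line.

## S1 Proofs for Section 3

For a nonnegative vector $v$ with total mass $|v|$, put

$$\phi(v)=|v|\log|v|-(1+\lambda)\sum_kv_k\log v_k=-\lambda|v|\log|v|+(1+\lambda)|v|\,\mathrm H(v/|v|).$$

The second form shows that $\phi$ is concave. We have

$$\mathrm{VI}_\lambda(Z,T)=\sum_t\phi(v_t)-\lambda\mathrm H(Z).$$

The same identity holds for two partitions of the sample, with the normalized contingency table in place of $(v_{tk})$.

Let $g(a,b)=(a+b)\log(a+b)-a\log a-b\log b$. This function is homogeneous of degree one, and strictly increasing in each argument when the other is positive. It satisfies

$$a\log(b/a)\le g(a,b)\le a\log\{e(a+b)/a\}.\tag{1}$$

*Proof of Property 3.2.* As in the agglomerative information bottleneck (Slonim and Tishby, 1999), we compute the effect of a merge. For $v=wq$ and $v'=w'q'$,

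$$\phi(v+v')-\phi(v)-\phi(v')=g(w,w')-(1+\lambda)\sum_kg(v_k,v_k').\tag{2}$$

Since $g(v_k,v_k')\ge g(w,w')\min(q_k,q'_k)$, this is at most $g(w,w')\{1-(1+\lambda)\mathrm{ov}(q,q')\}$. Taking posterior expectations proves the first statement.

In the population all $v_{tk}$ are positive, so the inequality is strict unless $q=q'$. In that case the overlap is one, and merging is a strict improvement. ∎

*Proof of Property 3.3.* Let $\mathcal V_L$ be the set of matrices $(v_{tk})$ arising from partitions into $L$ possibly empty sets. The components are nonatomic, so $\mathcal V_L$ is compact and convex by the theorem of Dvoretzky, Wald and Wolfowitz (1951). Hence there is a minimizer among partitions with at most $L$ cells. It satisfies the strict overlap bound, by the same merging argument.

Let $\mathcal P$ be the probability simplex and $r=\lambda/(1+\lambda)$. If $q_s+r\mathcal P$ meets $q_t+r\mathcal P$, then $\mathrm{ov}(q_s,q_t)\ge1-r$, which is excluded. These sets are therefore disjoint subsets of $(1+r)\mathcal P$. Comparing volumes bounds their number by $(1+1/r)^{K-1}=(2+1/\lambda)^{K-1}$. This bound does not depend on $L$, so an optimal partition exists.

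Among more than $K$ probability vectors, two attain their maximum at the same coordinate. Their overlap is at least $1/K$, which is impossible if $\lambda\ge K-1$. ∎

## S2 Proof of Theorem 4.2

We compare prior masses with a lower bound on the evidence, as in Rousseau and Mengersen (2011) and Ascolani (2026). In case (B) we may assume $\Sigma=\mathrm{Id}$, and we identify $\theta$ with $\mu$. Write $F_\theta$ and $F_P$ for the laws with densities $f_\theta$ and $f_P$. Put $D_*=K\dim\Theta+K-1$, $J=\lceil(\log N)^3\rceil$, and

$$b_N=\begin{cases}N^{-D_*/2}(\log N)^{-(K-1+a_0)}&\text{in case (A)},\\ N^{-(D_*+\alpha)/2}&\text{in case (B)}.\end{cases}$$

An event is *negligible* if its posterior probability tends to zero in probability.

We use the standard formula obtained by iterating the size-biased stick-breaking representation. Select $m$ distinct atoms and write $P=\sum_{j\le m}w_j\delta_{\theta_j}+uP'$, where $u=1-\sum_jw_j$. Given $\alpha$, the expected sum over ordered selections is the integral against

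$$\alpha^mu^{\alpha-1}\prod_{j\le m}\frac{dw_j}{w_j}P_0(d\theta_j),\qquad\text{with }P'\sim\mathrm{DP}(\alpha P_0)\text{ independent.}\tag{3}$$

**Step 1: The evidence.** Consider those $P$ with $K$ atoms whose parameters and relative weights are within $N^{-1/2}$ of the true ones. Let $\tilde f$ be the normalized mixture of these atoms, so that $f_P=(1-u)\tilde f+uf_{P'}$. Both $\mathrm{KL}(f\|\tilde f)$ and $\int(f-\tilde f)^2/\tilde f$ are $O(1/N)$.

In case (A), require $u\le1/N$. Then $\mathrm{KL}(f\|f_P)\le C/N$. By (3), the prior probability is at least $cN^{-D_*/2}\mathbb E[\alpha^{K-1}N^{-\alpha}]\ge cb_N$.

In case (B), require $u\le N^{-1/2}$ and $\int e^{2|\theta|^2}dP'\le C$. This integral is almost surely finite, since the stick-breaking weights decay geometrically and the atoms satisfy $|\theta_j|^2=o(j)$. So for large $C$ the prior probability is again at least $cb_N$. Also,

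$$\mathrm{KL}(f\|f_P)\le\int\frac{(f-f_P)^2}{f_P}\le \frac CN+Cu^2\Big(1+\int\frac{f_{P'}^2}{\tilde f}\Big)\le \frac CN.$$

Let $L_P=\prod_nf_P(y_n)/f(y_n)$. On the sets just described, $\mathbb E\log L_P\ge-C$ and $\mathbb E(\log L_P)_+\le\mathbb EL_P=1$. Thus $\mathbb E|\log L_P|\le C$. By Jensen's inequality, the prior mean of $L_P$ is at least $b_Ne^{-O_P(1)}$.

Let $Q$ be the joint law of $(\alpha,P,\mathcal D)$ under the model. Fubini's theorem gives the following criterion:

> An event $B$ is negligible if there are events $G$, depending only on the data and of true probability arbitrarily close to one, with $Q(B\cap G)=o(b_N)$.

**Step 2: Preliminary restrictions.** Let $\chi_\theta(t)=\exp(i\langle t,\mu\rangle-t'\Sigma t/2)$ and $\chi_\nu=\int\chi_\theta\,d\nu$. Let $\chi^0$ be the characteristic function of $F$. We use the $L^2$ norm $\|\cdot\|$ for the uniform distribution on the unit ball.

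For a sample from any law with characteristic function $\chi$, the bounded differences inequality gives

$$\mathbb P\big(\|\hat\chi_N-\chi\|>(1+s)N^{-1/2}\big)\le e^{-s^2/2},\tag{4}$$

where $\hat\chi_N$ is the empirical characteristic function.

Let $\mathcal R$ be the class of intersections of $K$ sets of the form $\{\text{quadratic polynomial}>0\}$. It has finite VC dimension. The relative deviation inequalities of Vapnik and Chervonenkis (Boucheron et al., 2005, Theorem 5.1) apply to any sampling law. They state that, with probability $1-\delta$, the square roots of the empirical and true probabilities differ by at most $C\sqrt{\log(N/\delta)/N}$, uniformly on $\mathcal R$.

Apply these two bounds under both $F$ and $F_P$. Take $\epsilon_N=C\sqrt{\log N/N}$ with $C$ large, and fix $M$ with $N^{2-M}=o(b_N)$. Outside a negligible event:

1. $\|\chi_P-\chi^0\|\le\epsilon_N$.
2. $|\sqrt{F_P(R)}-\sqrt{F(R)}|\le\epsilon_N$ for all $R\in\mathcal R$.
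3. $\alpha\le C\log N$, and the $J$ heaviest atoms carry mass greater than $1-N^{-M}$.
4. For every $n$, the atoms of weight below $N^{-M}$ have total allocation probability at most $1/J$.
5. All observations lie in a ball $B_N$ about the origin, of radius $C\sqrt{\log N}$, with $F(B_N^c)\le N^{-2}$.

For item 3, the mass left after $J$ sticks is $e^{-\Gamma/\alpha}$ with $\Gamma\sim\mathrm{Gam}(J,1)$. For item 4, the atoms concerned have total mass at most $(J+1)N^{-M}$. Markov's inequality then bounds the $Q$-probability of failure by $J(J+1)N^{1-M}$.

Call an atom *visible* if its weight is at least $N^{-M}$. By item 3, there are at most $J$ visible atoms.

**Step 3: Finding $K$ separated atoms.** Exponentials of distinct polynomials without constant term are linearly independent over the polynomials. To see this, restrict to a generic line, divide by one exponential, differentiate until its coefficient vanishes, and use induction. By analyticity, the same holds on the unit ball. So for distinct parameters, the functions $\chi_\theta$ and their first derivatives in $\theta$ are linearly independent, even for singular $\Sigma$.

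We claim that, for some $\eta>0$, every $P$ with $\|\chi_P-\chi^0\|\le\eta$ gives mass at least $\eta$ to each of $K$ subsets of $\{|\theta|\le1/\eta\}$ at mutual distance at least $\eta$.

Otherwise, take counterexamples $P_m$ with $\eta=1/m$. The average of $\chi_\theta$ over a fixed ball about the origin tends to zero as $|\theta|\to\infty$. Averaging $1-\operatorname{Re}\chi_{P_m}$ over small balls therefore shows that $(P_m)$ is tight on the closure of $\Theta$. Any weak limit $\nu$ has $\chi_\nu=\chi^0$. By linear independence, $\nu$ has at least $K$ support points. Small neighborhoods of these points contradict the choice of $P_m$.

By items 1 and 3, $P$ therefore has a *frame*: $K$ atoms in $\{|\theta|\le1/\eta\}$, at mutual distance at least $\eta$, each of weight at least $\eta/(2J)$.

Linear independence and Taylor expansion give

$$\Big\|\sum_kw_k\chi_{\theta_k}-\sum_kw_k'\chi_{\theta_k'}\Big\|\ge c\sum_k\big(|w_k-w_k'|+w_k|\theta_k-\theta_k'|\big)\tag{5}$$

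for two such separated tuples, provided $\max_k|\theta_k-\theta'_k|$ is below a fixed constant. Cover the compact set of tuples by finitely many small pieces. For any function $h$, the frames $\nu$ of prescribed total weight then satisfy

$$\operatorname{vol}_{D_*}\{\nu:\|\chi_\nu-h\|\le s\}\le C(Js)^{D_*}.\tag{6}$$

The factor $J$ can be omitted if the weights are bounded below by a constant.

**Step 4: The cost of a further atom.** Apply (3) to a frame and one further atom $(w,\theta)$. Use $u$, $w$ and $K-1$ of the frame weights as coordinates. Let $U$ be a set of pairs $(w,\theta)$, which may depend on $(u,P')$, such that

$$\int_U\frac{dw}wP_0(d\theta)\le CN^{-c}.\tag{7}$$

We claim that the presence of a frame and a further atom in $U$ is negligible.

Integrate out the frame using item 1 and (6). The prior probability of this event together with items 1 and 3 is at most $J^{O(1)}\epsilon_N^{D_*}N^{-c}\tau_N$, where $\tau_N$ is the integral over $(u,P')$ with weight $\alpha u^{\alpha-1}du$. In case (A), the bound $\tau_N\le1$ already gives $o(b_N)$.

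In case (B), item 1 also restricts $(u,P')$. Let $\zeta$ be the characteristic function of the uniform distribution on the ball of radius $1/K$, and put

$$\psi(\theta)=\prod_k\{1-\zeta(\theta-\theta_k^0)\}.$$

This function is nonnegative and vanishes exactly at the true atoms. Moreover, $\psi-1$ is the Fourier transform of a bounded function supported in the unit ball. Hence item 1 implies $uX\le\int\psi\,dP\le C\epsilon_N$, where $X=\int\psi\,dP'$.

Now $X\ge sP'(\psi>s)$, and $P'(\psi>s)$ has a beta distribution whose first parameter tends to $\alpha$ as $s\to0$. So $\mathbb EX^{-\alpha'}<\infty$ for every $0<\alpha'<\alpha$, and

$$\tau_N\le\mathbb E\min\{1,(C\epsilon_N/X)^\alpha\}\le C\epsilon_N^{\alpha'}.$$

Taking $\alpha'$ close to $\alpha$ proves the claim.

**Step 5: All further atoms are small.** We use the inequality of Łojasiewicz (Bierstone and Milman, 1988, Section 6). If $G_1$ and $G_2$ are real analytic on $\mathbb R^m$ and $\{G_1=0\}\subset\{G_2=0\}$, then on each compact set $|G_1|\ge c|G_2|^\kappa$ for some $c,\kappa>0$.

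For measures $\nu=\sum_{j=0}^Ka_j^2\delta_{\theta_j}$ and $\nu'=\sum_{j=0}^Ka_j'^2\delta_{\theta'_j}$, with arbitrary symmetric matrices allowed as covariances, take

$$G_1=\|\chi_\nu-\chi_{\nu'}\|^2,\qquad G_2=a_0^2\prod_j|\theta_0-\theta_j'|^2.$$

The inclusion of zero sets follows from linear independence. Apply the inequality on the set where all weights and parameters are bounded by one.

For $R\ge1$, replacing $t$ by $t/R$ maps $(\mu,\Sigma)$ to $(\mu/R,\Sigma/R^2)$. This shrinks distances by at most a factor $R^2$, and increases $G_1$ by at most a factor $R^d$. We obtain a constant $\kappa\ge1$ with the following property. Let $\nu,\nu'$ be subprobability measures with $K+1$ atoms in $\{|\theta|\le R\}$. If $\nu$ has an atom of weight at least $1/R$, at distance at least $1/R$ from all atoms of $\nu'$, then

$$\|\chi_\nu-\chi_{\nu'}\|\ge cR^{-\kappa}.\tag{8}$$

Fix $0<\gamma<1/(2\kappa)$ and put $R=N^\gamma$. Given $(u,P')$ and $w\ge N^{-\gamma}$, consider those $\theta$ with $|\theta|\le R$ for which some frame makes item 1 hold. Any two of the resulting $(K+1)$-atom measures satisfy $\|\chi_\nu-\chi_{\nu'}\|\le2\epsilon_N$. Fix one of them. By (8), all the $\theta$ under consideration lie within $1/R$ of its $K+1$ atoms.

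The density of $P_0$ is bounded and $P_0(|\theta|>R)\le CR^{-c}$, so (7) holds. Thus, outside a negligible event, every atom outside the frame has weight below $N^{-\gamma}$. We call these atoms *extra*. Their total mass is at most $N^{-\gamma/2}$.

The frame therefore consists of the $K$ heaviest atoms. By item 1, compactness and linear independence, it converges to the true mixing measure. By (5), it does so at rate $N^{-\gamma/2}$. Consequently,

$$w_kf_{\theta_k}(y)=\{1+O(N^{-\gamma/3})\}\,\pi_kf_k(y)\qquad\text{uniformly for }y\in B_N,\ k\le K.\tag{9}$$

**Step 6: Extra atoms capture no observation.** By (9) and item 4, it remains to show that the visible extra atoms have total allocation probability $o(1)$, uniformly in $n$.

*Case (B).* For any $\gamma_1>0$, the set $\{w\ge N^{-M},\ |\theta|>\gamma_1\sqrt{\log N}\}$ satisfies (7), so we may exclude it. If $\gamma_1$ is small, the other visible extra atoms satisfy $f_\theta/f_1\le N^{\gamma/2}$ on $B_N$. By (9), their total allocation probability is at most $CJN^{-\gamma/2}$.

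*Case (A).* Put $\delta=J^{-2}$ and

$$R(w,\theta)=\{y:wf_\theta(y)>\delta f_k(y)\text{ for all }k\}\in\mathcal R,\qquad m(w,\theta)=wF_\theta(R(w,\theta)).$$

At points of $B_N\setminus R(w,\theta)$, the allocation probability of the atom is at most $C\delta$, by (9). We distinguish three ranges of $m=m(w,\theta)$, using a large constant $c_1\ge3$.

*(i) $Nm>J^{c_1}$.* Write $R=R(w,\theta)$. By definition, $F(R)\le J^2m$. By (9) and item 5,

$$F_P(R)-F(R)\ge m-CN^{-\gamma/3}J^2m-N^{-2}\ge m/2.$$

By item 2, the left side is at most $2\epsilon_NJ\sqrt m+\epsilon_N^2$. Hence $Nm\le CJ^2\log N$, a contradiction. There are no such extra atoms.

*(ii) $Nm<J^{-c_1}$.* Sample the data from $F_P$. By Markov's inequality, the probability that some observation in $R(w,\theta)$ gives this atom allocation probability above $\delta$ is at most $Nm/\delta$. Summing over the visible atoms gives at most $J^{3-c_1}$.

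By (3) and (6), items 1 and 3 together have prior probability at most $J^Cb_N$. For $c_1>C+3$, the event that such an observation exists is therefore negligible.

*(iii) $J^{-c_1}\le Nm\le J^{c_1}$.* For fixed $\theta$, the ratio $m(w,\theta)/w$ is nondecreasing in $w$. So the set of $w$ in this range has $dw/w$-measure at most $2c_1\log J$.

Let $G=\{\|\hat\chi_N-\chi^0\|\le sN^{-1/2}\}$. For large fixed $s$, its true probability is close to one. By (4), its probability under $F_P$ is at most $C_s\exp(-N\|\chi_P-\chi^0\|^2/4)$.

Apply (3) to the frame and an extra atom in this range. By Step 5, we may assume that $u\le N^{-\gamma/2}$ and that the frame weights are bounded below. Integrating the exponential over the frame, using (6) without the factor $J$, gives at most $C_sN^{-D_*/2}$. The $Q$-probability of $G$ together with such an atom is thus at most

$$C_sN^{-D_*/2}(\log J)\,\mathbb E\Big[\alpha^{K+1}\int_0^{N^{-\gamma/2}}u^{\alpha-1}du\Big]\le C_sN^{-D_*/2}\frac{\log J}{(\log N)^{K+a_0}}=o(b_N).$$

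So the presence of such an atom is negligible.

Outside a negligible event, each visible extra atom therefore has allocation probability at most $C\delta$ for every observation. Their total is at most $C/J$. The maximum in the definition of $\rho_N$ is bounded by two, so $\rho_N\to0$ in probability. ∎

## S3 Proofs of Theorem 4.1 and Corollary 4.3

*Proof of Theorem 4.1.* It suffices to argue along subsequences on which $\rho_N\to0$ almost surely. We fix a data sequence for which this convergence, and the countably many laws of large numbers used below, hold. Expectations in this proof are posterior expectations.

Given $P$, the labels $z_n$ are independent. Hence, for every set $A$ of indices and every $k$,

$$\mathbb E\Big|\frac{\#\{n\in A:z_n=k\}}N-\frac1N\sum_{n\in A}p_k(y_n)\Big|\le\rho_N+N^{-1/2}.\tag{10}$$

The partition $\mathbf c$ refines the partition $\mathbf z$ defined by the labels, and it does so only within $\{n:z_n=0\}$. Let $\hat C(n)$ be the cluster of $n$ in $\hat{\mathbf c}$. The chain rule, and the fact that entropy is at most cross-entropy, give

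$$0\le\mathrm I(\mathbf c,\hat{\mathbf c})-\mathrm I(\mathbf z,\hat{\mathbf c})\le\frac1N\sum_{n:z_n=0}\log\frac N{|\hat C(n)|}.$$

Therefore

$$0\le\mathbb E\,\mathrm I(\mathbf c,\hat{\mathbf c})-\mathbb E\,\mathrm I(\mathbf z,\hat{\mathbf c})\le\rho_N\mathrm H(\hat{\mathbf c}).\tag{11}$$

*One cluster is large.* Comparing $\mathbf c^*$ with the one-cluster partition gives

$$\lambda\mathrm H(\mathbf c^*)\le(1+\lambda)\{\log(K+1)+\rho_N\mathrm H(\mathbf c^*)\}.$$

So $\mathrm H(\mathbf c^*)\le C$ eventually, and the largest cluster $B$ has at least $e^{-C}N$ elements.

Choose $\eta'>0$ with $F\{\min_kp_k<\eta'\}<e^{-C}/2$. Eventually, at least half of the points of $B$ have $\min_kp_k\ge\eta'$. By (10), there is $\eta>0$ such that, with posterior probability $1-o(1)$, $B$ contains at least $\eta N$ observations with each label $k=1,\dots,K$.

*Every cluster is large.* Let $A$ be another cluster, of size $m\le\eta N$. Each of its points has a nonzero label with probability at least $1-\rho_N$. Merging $A$ with $B$ cannot reduce the expected loss. By (2) and (1),

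$$m\log\frac{eN}m\ge(1+\lambda)(1-o(1))\,m\log\frac{\eta N}m.$$

Since $\lambda>0$, this forces $m\ge cN$, with $c$ not depending on the data. In particular, $\mathbf c^*$ has at most $L$ clusters for a fixed $L$. We take $L\ge\max\mathcal K_\lambda$.

*The limit is optimal.* For a partition with at most $L$ clusters, put $\hat v_{tk}=N^{-1}\sum_{n\in\hat C_t}p_k(y_n)$. By (10), (11) and the uniform continuity of entropy,

$$\mathbb E\,\mathrm{VI}_\lambda(\mathbf c,\hat{\mathbf c})=\mathbb E\,\mathrm H(\mathbf c)-(1+\lambda)\mathrm H(Z)+\sum_t\phi(\hat v_t)+o(1),\tag{12}$$

uniformly over such partitions.

Let $v$ be a limit point of the matrices $\hat v$ of $\mathbf c^*$. For any rational vectors $u_1,\dots,u_L$,

$$\sum_t\langle u_t,\hat v_t\rangle\le\frac1N\sum_n\max_t\langle u_t,p(y_n)\rangle\to\int\max_t\langle u_t,p\rangle\,dF.$$

The right side is the support function of the compact convex set $\mathcal V_L$. So $v\in\mathcal V_L$.

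Now use (12) to compare $\mathbf c^*$ with the restriction of an optimal partition to the sample. This shows that $v$ is the matrix of an optimal partition. Each row of $\hat v$ is zero or has mass at least $c$, so the number of nonzero rows is preserved in the limit. Hence $k(\mathbf c^*)\in\mathcal K_\lambda$ eventually. ∎

*Proof of Corollary 4.3.* For $n'\ne n$,

$$\mathbb P(c_n=c_{n'}\mid\mathcal D)\le\mathbb E\Big[r_{n0}+\sum_{k\ge1}r_{nk}r_{n'k}\ \Big|\ \mathcal D\Big]\le\max_kp_k(y_n)+\rho_N.$$

If the right side is below $1/2$, removing $n$ from any cluster it shares strictly reduces the expected Binder loss. The law of large numbers completes the proof. ∎

## S4 Proofs for Section 5

For a partition $T$, define

$$\ell_t(y)=-\lambda\log w_t-(1+\lambda)\sum_kp_k(y)\log q_{tk}.$$

Part (a) of the next lemma is the assignment rule of Strouse and Schwab (2017).

**Lemma S1.** *Let $T$ be optimal.*

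*(a) Almost everywhere on $A_t$, $\ell_t=\min_s\ell_s$.*

*(b) For every set $S$ with $F(S)>0$,*

$$\frac1{F(S)}\int_S\min_t\ell_t\,dF\le\lambda\log\frac1{F(S)}+(1+\lambda)\log K+\lambda.$$

*(c) If $\beta$ is below a constant depending only on $\pi$ and $\lambda$, then $T$ has at least $K$ cells. They can be numbered so that $\mathbb P(Y\notin A_Z)\le C\beta\log(1/\beta)$.*

*Proof.* We have $\langle\nabla\phi(v_t),p(y)\rangle=\ell_t(y)-\lambda$. By concavity, moving $S\subset A_t$ to $A_s$ changes the criterion by at most $\int_S(\ell_s-\ell_t)\,dF$. This proves (a).

Similarly, making $S$ a new cell changes the criterion by at most

$$\phi\Big(\int_Sp\,dF\Big)-\int_S\big(\min_t\ell_t-\lambda\big)\,dF.$$

This proves (b).

For (c), compare $T$ with the Bayes classifier. Fano's inequality gives $\mathrm{VI}_\lambda(Z,T)\le C\beta\log(1/\beta)$. Let $t(k)$ be the most likely cell given $Z=k$. Since $1-x\le-\log x$, we have $\mathbb P(T\ne t(Z))\le\mathrm H(T\mid Z)$. If $t(k)=t(l)=t$ with $k\ne l$, then $\mathrm H(Z\mid T)\ge g(v_{tk},v_{tl})\ge c$. This is impossible for small $\beta$, so $k\mapsto t(k)$ is injective. ∎

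*Proof of Theorem 5.4.* The first statement follows from Property 3.3 and Lemma S1(c).

For the second, choose $s>0$ with

$$(1+\lambda)(1-1/K)>\lambda(1+s^2).$$

This is possible exactly when $\lambda<K-1$. Let component $k$ have mean $\Delta e_k$, where $e_k$ is the $k$th basis vector. Give it variance one in coordinate $k$ and variance $s^2$ in the other coordinates. Classifying by the largest coordinate shows that $\beta\le K\exp\{-\Delta^2/(2+2s^2)\}$.

Let $S$ be the ball of radius $\Delta^{-2}$ about the origin. As $\Delta\to\infty$, we have $p_k=1/K+o(1)$ on $S$ and $\log(1/F(S))=(1+o(1))\Delta^2/2$. If an optimal partition had exactly $K$ cells, Lemma S1(c) would give

$$\min_t\ell_t\ge(1+\lambda)\Big(1-\frac1K-o(1)\Big)\frac{\Delta^2}{2(1+s^2)}\quad\text{on }S.$$

This contradicts Lemma S1(b) for large $\Delta$. ∎

*Proof of Property 5.1.* For $\Delta\le1$, the variable $p_k(Y)-\pi_k$ is centered and bounded in absolute value by $C\Delta(1+|Y|)$. Hence $\mathbb Ee^{s(p_k(Y)-\pi_k)}\le e^{C\Delta^2s^2}$ for all real $s$.

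Jensen's inequality on $A_t$ gives $e^{s(q_{tk}-\pi_k)}\le e^{C\Delta^2s^2}/w_t$. Optimizing over $s$ yields $(q_{tk}-\pi_k)^2\le C\Delta^2\log(1/w_t)$. Therefore

$$\mathrm I(Z,T)\le\sum_{t,k}w_t\frac{(q_{tk}-\pi_k)^2}{\pi_k}\le C\Delta^2\mathrm H(T).$$

For small $\Delta$, every partition with more than one cell has $\mathrm H(T)-2\mathrm I(Z,T)>0$, whereas one cell gives zero. ∎

In the remaining proofs, $\lambda=1$, $\Delta\to\infty$, and $T$ is an optimal partition numbered as in Lemma S1(c). For $i\ne j$ in $\{1,\dots,K\}$, put

$$L_{ij}=-\log v_{ij},\qquad d_{ij}=|\mu_i-\mu_j|,\qquad E_{ij}=\tfrac12\operatorname{dist}(\mu_j,V_i)^2,$$

and let $d_0=\min d_{ij}$. Note that $E_{ij}\ge d_{ij}^2/8$, with equality exactly when $V_i$ contains the midpoint of $\mu_i$ and $\mu_j$. Since $w_i$ and $v_{ii}$ are bounded below,

$$\ell_i(y)=2\sum_{j\ne i}p_j(y)L_{ij}+O(1),\qquad i\le K.\tag{13}$$

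**Lemma S2.**

*(a) Each $L_{ij}$, and each $\log(1/w_t)$ with $t>K$, is at least $\Delta^2(d_0^2/8-o(1))$.*

*(b) $L_{ij}\le\Delta^2E_{ij}+O(\log\Delta)$.*

*(c) If $V_i\cap V_j$ contains the midpoint and has codimension $s_{ij}$, then $L_{ij}\le\Delta^2d_{ij}^2/8+s_{ij}\log\Delta+O(1)$.*

*Proof.* The nearest-mean rule gives $\beta\le Ce^{-\Delta^2d_0^2/8}$, so (a) follows from Lemma S1(c).

The cell $A_i$ has probability at least $1/2$ under $f_i$. It therefore contains a set of volume at least $c$ within distance $C$ of $\Delta\mu_i$, and so $L_{ij}=O(\Delta^2)$.

If $p_i(y)\ge1-\eta$, then $\ell_i(y)\le C\eta\Delta^2+C$, while $\ell_t(y)\ge c\Delta^2$ for all $t\ne i$. So for a small fixed $\eta$, the cell $A_i$ contains $\{p_i\ge1-\eta\}$ up to a null set.

For $z$ in a bounded subset of $V_i$, consider the points

$$y=\Delta z+\frac{C_1}\Delta(\mu_i-z)+x,\qquad|x|\le1/\Delta.$$

The function $h_k(z)=(|z-\mu_k|^2-|z-\mu_i|^2)/2$ is affine, and it is nonnegative on $V_i$. Thus, for $k\ne i$,

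$$\log\frac{f_i(y)}{f_k(y)}\ge(\Delta^2-C_1)h_k(z)+C_1h_k(\mu_i)-d_{ik}\ge\frac{C_1d_0^2}2-d_{ik}.$$

For a large constant $C_1$, almost all these points lie in $A_i$. They also satisfy $f_j(y)\ge c\exp(-\Delta^2|z-\mu_j|^2/2)$.

For (b), take $z$ to be the point of $V_i$ nearest to $\mu_j$. For (c), let $z$ range over the part of the convex set $V_i\cap V_j$ within $1/\Delta$ of the midpoint. Then $\Delta^2|z-\mu_j|^2\le\Delta^2d_{ij}^2/4+1$, and the points $y$ fill a volume of at least $c\Delta^{-s_{ij}}$. ∎

*Proof of Theorem 5.3.* Place the center at the origin. Let $r$ be the radius and $d_1$ the longest side. The shortest side is $d_0$, and the midpoint of each side belongs to the Voronoi cells of both its endpoints. Suppose that, along a sequence $\Delta\to\infty$, an optimal partition has exactly $K$ cells. Discard the null set on which Lemma S1(a) fails.

We first show that every limit point $z$ of points $y/\Delta$ with $y\in A_i$ belongs to $V_i$. If not, then $z\ne0$. Its nearest vertices are then one vertex or two adjacent vertices, and $\mu_i$ is not among them. The vector $p(y)$ concentrates on these vertices. Let $k$ be the more probable of them. By (13) and Lemma S2,

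$$\ell_i(y)\ge\Delta^2(d_0^2/4-o(1)),\qquad\ell_k(y)\le\Delta^2(d_1^2/8+o(1)).$$

Since $d_1^2<2d_0^2$, this contradicts Lemma S1(a).

The Gaussian tail bound now gives

$$L_{ij}\ge\Delta^2(E_{ij}-o(1)).\tag{14}$$

The origin is interior to the polygon, so $\xi\mapsto\sum_k\pi_ke^{\langle\xi,\mu_k\rangle}$ attains its minimum at some $\xi$. The probability vector $q_k\propto\pi_ke^{\langle\xi,\mu_k\rangle}$ is positive and satisfies $\sum_kq_k\mu_k=0$.

Let $S$ be the ball of radius $\Delta^{-2}$ about $\xi/\Delta$. All the $\mu_k$ have norm $r$. So $p=q+o(1)$ on $S$, and

$$\log(1/F(S))=\Delta^2(r^2/2+o(1)).$$

For each $i$, choose a diagonal from $\mu_i$ to some $\mu_j$ that is not a diameter. A vertex on the shorter arc between them sees this diagonal at an obtuse angle. That vertex is therefore closer to the midpoint than $\mu_i$ is, and $E_{ij}>d_{ij}^2/8$. Consequently, for every $i$,

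$$2\sum_{j\ne i}q_jE_{ij}>\frac14\sum_jq_j|\mu_i-\mu_j|^2=\frac{r^2}2.$$

By (13) and (14), $\min_i\ell_i\ge\Delta^2(r^2/2+c)$ on $S$. This contradicts Lemma S1(b). Fewer than $K$ cells are excluded by Lemma S1(c). ∎

*Proof of Theorem 5.2.* By Lemma S1(c), we need only exclude a cell $A_t$ with $t>K$. Put $\Lambda=\min_{i\le K}\ell_i$. Almost everywhere on such a cell,

$$\Lambda\ge\ell_t\ge\log(1/w_t)\ge c_0\Delta^2$$

for a fixed $c_0>0$. Hence $\int_{A_t}e^\Lambda f\ge1$. It is therefore enough to prove that

$$\int_{\{\Lambda\ge c_0\Delta^2\}}e^{\Lambda(y)}f(y)\,dy\to0.\tag{15}$$

Since $\Lambda=O(\Delta^2)$, the region $|y|>C\Delta$ contributes $o(1)$ for large $C$. By compactness, it suffices to show that each $z_0$ has some $\epsilon>0$ for which the region

$$y=\Delta z_0+x,\qquad|x|\le\epsilon\Delta,$$

contributes $o(1)$.

Let $\mathcal I$ index the means nearest to $z_0$. Let $r$ be their distance from $z_0$, and put $u_k=\mu_k-z_0$. For small $\epsilon$, the $p_k$ with $k\notin\mathcal I$ are $O(e^{-c\Delta^2})$ on the region. If $|\mathcal I|=1$, then $\Lambda=O(1)$ and there is no contribution. So assume $|\mathcal I|\ge2$.

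*Suppose first that all pairs in $\mathcal I$ satisfy the midpoint condition.* Let $\tilde p_k\propto\pi_ke^{\Delta\langle x,u_k\rangle}$ be the vector $p$ renormalized on $\mathcal I$. Put

$$\bar u=\sum_k\tilde p_ku_k,\qquad\sigma=2\sum_{i\ne j}\tilde p_i\tilde p_js_{ij}.$$

Bound $\Lambda$ by $\sum_i\tilde p_i\ell_i$. Lemma S2(c) and the identity $\sum_{i,j}\tilde p_i\tilde p_jd_{ij}^2=2(r^2-|\bar u|^2)$ give

$$\Lambda\le\Delta^2(r^2-|\bar u|^2)/2+\sigma\log\Delta+O(1).$$

Also $\Delta\max_{k\in\mathcal I}\langle x,u_k\rangle\le\Delta\langle x,\bar u\rangle+C$, so

$$f(y)\le C\exp\{-|x|^2/2-\Delta^2r^2/2+\Delta\langle x,\bar u\rangle\}.$$

Combining the two bounds,

$$e^\Lambda f\le C\Delta^\sigma\exp\{-|x-\Delta\bar u|^2/2\}.\tag{16}$$

Points with $|\bar u|>2\epsilon$ thus make an exponentially small contribution. If $0\notin\operatorname{conv}\{u_k:k\in\mathcal I\}$, these are all the points once $\epsilon$ is small.

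Otherwise, let $\mathcal I_0$ index the $u_k$ in the smallest face of this convex hull that contains $0$. Let $W$ be their span and $s=\dim W\ge1$. The origin is interior to the face relative to $W$. There is also a vector $n\in W^\perp$ with $\langle n,u_k\rangle>0$ for all $k\in\mathcal I\setminus\mathcal I_0$.

For small $\tau>0$, the points of $z_0+W^\perp$ close to $z_0-\tau n$ have exactly the means in $\mathcal I_0$ as their nearest means. Hence $s_{ij}\le s$ for $i,j\in\mathcal I_0$.

Write $x=x_W+x_\perp$, and consider points with $|\bar u|\le2\epsilon$. Taking the inner product of $\bar u$ with $n$ gives $\sum_{k\notin\mathcal I_0}\tilde p_k\le C\epsilon$. Therefore

$$\sigma\le2s(1-1/K)+C\epsilon.$$

Moreover, the mean of the $u_k$ under the weights $\pi_ke^{\Delta\langle x_W,u_k\rangle}$, $k\in\mathcal I_0$, is $O(\epsilon)$. The origin is interior to the face, so for small $\epsilon$ this forces $\Delta|x_W|\le C$. The bound on the remaining probabilities then forces $\Delta\langle x_\perp,u_k\rangle\le C$ for all $k\in\mathcal I$. None of these constants depends on $\epsilon$.

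On the set defined by the last two inequalities, $\tilde p_k\ge c$ for $k\in\mathcal I_0$. So the covariance under $\tilde p$ of the projections of the $u_k$ onto $W$ is at least $c\,\mathrm{Id}$. For fixed $x_\perp$, the map $x_W\mapsto\Delta\bar u_W-x_W$ is then defined on a ball and has symmetric Jacobian at least $(c\Delta^2-1)\mathrm{Id}$. It is therefore injective, and

$$\int e^{-|x_W-\Delta\bar u_W|^2/2}dx_W\le C\Delta^{-2s}.$$

On the same set,

$$|x_\perp-\Delta\bar u_\perp|^2\ge|x_\perp|^2-2\Delta\langle x_\perp,\bar u\rangle\ge|x_\perp|^2-C.$$

By (16), the contribution is at most $C\Delta^{-2s/K+C\epsilon}$, which tends to zero for small $\epsilon$. This proves (15) under the midpoint condition.

*The remaining case.* For $K\le3$, the midpoint condition fails only for a nondegenerate obtuse triangle. Let the obtuse angle be at $\mu_2$. The pairs $\{1,2\}$ and $\{2,3\}$ satisfy the condition, so only points $z_0\in V_1\cap V_3$ remain. At such a point,

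$$d_{12}^2+d_{23}^2<d_{13}^2\le4r^2,$$

and $E_{ij}\le r^2/2$ for $i,j\in\mathcal I$.

Fix a small $\eta>0$. If $p_i>1/2+\eta$ for $i=1$ or $i=3$, then (13) and Lemma S2(b) give

$$\ell_i\le(1-2\eta)\Delta^2r^2/2+o(\Delta^2).$$

Otherwise,

$$\ell_2\le(1+2\eta)\Delta^2(d_{12}^2+d_{23}^2)/8+o(\Delta^2).$$

In either case $\Lambda\le\Delta^2(r^2/2-c)$, with $c$ independent of $\epsilon$. Since $f\le e^{-\Delta^2(r-\epsilon)^2/2}$ on the region, its contribution is exponentially small for small $\epsilon$. This completes the proof of (15). ∎

## References

- Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.
- Ascolani, F., Lijoi, A., Rebaudo, G. and Zanella, G. (2023). Clustering consistency with Dirichlet process mixtures. *Biometrika* 110, 551–558.
- Bierstone, E. and Milman, P. D. (1988). Semianalytic and subanalytic sets. *Publ. Math. IHÉS* 67, 5–42.
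- Binder, D. A. (1978). Bayesian cluster analysis. *Biometrika* 65, 31–38.
- Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.* 9, 323–375.
- Dahl, D. B., Johnson, D. J. and Müller, P. (2022). Search algorithms and loss functions for Bayesian clustering. *J. Comput. Graph. Statist.* 31, 1189–1201.
- Dvoretzky, A., Wald, A. and Wolfowitz, J. (1951). Relations among certain ranges of vector measures. *Pacific J. Math.* 1, 59–74.
- Friel, N. and Rastelli, R. (2018). Discussion of the article "Bayesian cluster analysis: point estimation and credible balls" by Wade and Ghahramani. arXiv:1804.02461.
- Meilă, M. (2007). Comparing clusterings: an information based distance. *J. Multivariate Anal.* 98, 873–895.
- Miller, J. W. and Harrison, M. T. (2013). A simple example of Dirichlet process mixture inconsistency for the number of components. *Advances in Neural Information Processing Systems* 26.
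- Miller, J. W. and Harrison, M. T. (2014). Inconsistency of Pitman–Yor process mixtures for the number of components. *J. Mach. Learn. Res.* 15, 3333–3370.
- Rajkowski, Ł. (2019). Analysis of the maximal a posteriori partition in the Gaussian Dirichlet process mixture model. *Bayesian Anal.* 14, 477–494.
- Rousseau, J. and Mengersen, K. (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. *J. R. Stat. Soc. B* 73, 689–710.
- Slonim, N. and Tishby, N. (1999). Agglomerative information bottleneck. *Advances in Neural Information Processing Systems* 12.
- Strouse, D. J. and Schwab, D. J. (2017). The deterministic information bottleneck. *Neural Comput.* 29, 1611–1630.
- Wade, S. and Ghahramani, Z. (2018). Bayesian cluster analysis: Point estimation and credible balls (with discussion). *Bayesian Anal.* 13, 559–626. arXiv:1505.03339.
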